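\documentclass[12pt]{amsart}
\usepackage{mathpazo,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Av}{\operatorname{Av}}

\title[Pontryagin numbers in a fixed homotopy type]{Pontryagin numbers of nonnegatively curved\\ spin manifolds in a fixed homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every linear combination of Pontryagin numbers which does not factor through the elliptic genus is unbounded on the nonnegatively curved manifolds in a single $3$-connected homotopy type. Conversely, in each dimension the elliptic genus takes only finitely many values on simply connected spin biquotients, and on nonnegatively curved spin manifolds having a circle action with isolated fixed points. For these two classes, this determines exactly which Pontryagin numbers are bounded.
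\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gromov~\cite{G}, the Betti numbers of a closed connected manifold of nonnegative sectional curvature are bounded in terms of its dimension, and hence so is its signature. Other characteristic numbers behave differently. Dessai and Tuschmann~\cite{DT} found infinitely many oriented bordism classes of such manifolds in each dimension $4m\geq 8$, and Kotschick~\cite{K} showed that the only rational linear combinations of Pontryagin numbers which stay bounded are the multiples of the signature.

For spin manifolds, Ochanine's elliptic genus~\cite{O} is expected to take over the role of the signature. Herrmann and Weisskopf~\cite{HW} asked whether all rational combinations that do not factor through it are unbounded on nonnegatively curved spin manifolds, and they verified this up to dimension $20$. Hsiao and Kotschick~\cite{HK} gave an affirmative answer in all dimensions, using complex projective bundles over complex projective spaces. Their examples have nonzero second Betti number, and the parameter that makes the Pontryagin numbers large also enters the cohomology ring. This leaves open how much of the topology has to vary, and whether the elliptic genus itself is bounded.

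Our main result is that the homotopy type need not vary at all, and that it can be taken to be as highly connected as possible. Throughout, manifolds are smooth, closed, connected and oriented, and homotopy equivalences preserve orientations. A \emph{Pontryagin number} is any real linear combination of the monomial Pontryagin numbers in a fixed dimension.

\begin{thm}\label{t:main}
Let $f$ be a Pontryagin number that does not factor through the elliptic genus. Then there is a $3$-connected manifold $M_0$ such that $f$ is unbounded on the manifolds of nonnegative sectional curvature which are homotopy equivalent to $M_0$.
\end{thm}

The statement becomes false with $4$-connected in place of $3$-connected, see Remark~\ref{r:optimal}. Infinite families of nonnegatively curved manifolds within one homotopy type are known from the work of Grove and Ziller~\cite{GZ}, see also~\cite{KPT}. Those come from sphere bundles, and so they are null-bordant.

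Theorem~\ref{t:main} cannot be proved with biquotients, since by Totaro~\cite{To} only finitely many of these are $2$-connected in each dimension. If one gives up the connectivity, then biquotients do suffice, and the homotopy type can be named.

\begin{thm}\label{t:biq}
For $f$ as in Theorem~\ref{t:main} there is a product $M_0$ of quaternionic projective planes and of complex projective spaces of odd complex dimension such that $f$ is unbounded on the biquotients homotopy equivalent to $M_0$.
\end{thm}

Biquotients are nonnegatively curved, so each of these theorems contains the main theorem of~\cite{HK}.

The converse would follow if the elliptic genus of a nonnegatively curved spin manifold were always determined by its signature. This question is raised in~\cite{HW}, following Dessai~\cite{D} in the case of positive curvature. The answer is positive for homogeneous spaces by Hirzebruch and Slodowy~\cite{HS}, and for biquotients there are partial results of Singhof~\cite{Si}. We prove boundedness for two much larger classes than the homogeneous one.

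\begin{thm}\label{t:converse}
In each dimension the elliptic genus takes only finitely many values on
\begin{enumerate}
\item[(a)] simply connected spin biquotients, and on
\item[(b)] spin manifolds of nonnegative sectional curvature which admit a smooth circle action with finitely many fixed points.
\end{enumerate}
\end{thm}

The action in (b) need not be isometric. The manifolds we construct for Theorem~\ref{t:main} belong to class (b), and we obtain the following characterisation.

\begin{cor}\label{c:char}
For a Pontryagin number $f$ the following are equivalent:
\begin{enumerate}
\item $f$ factors through the elliptic genus;
\item $f$ is bounded on class {\rm (a)};
\item $f$ is bounded on class {\rm (b)};
\item $f$ is bounded on the members of class {\rm (b)} in each $3$-connected homotopy type.
\end{enumerate}
\end{cor}

We have not been able to remove the symmetry assumptions from Theorem~\ref{t:converse}. Whether the elliptic genus is bounded on all nonnegatively curved spin manifolds remains open, starting in dimension $16$.

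Our examples are $\HH P^2$-bundles, a choice suggested by the work of Kreck and Stolz~\cite{KS}. We use an action of $S^3$ on $\HH P^2$ that is invisible to rational homotopy theory, but is seen by the Pontryagin classes. To show that these bundles give enough bordism classes, we work modulo products and detect what remains by first order deformations of the $\hat A$-genus. This device was used by G.~H\"ohn and P.~H\"ohn~\cite{HH} for positive Ricci curvature. Theorem~\ref{t:converse} is proved in Section~\ref{s:bounds} by averaging the fixed point formula for the elliptic genus.

\section{Two families of $\HH P^2$-bundles}\label{s:families}

Cohomology has rational coefficients unless others are indicated. Let $S^3$ act on $\HH^3$ by left multiplication, and thereby on the space $\HH P^2$ of right lines. For a principal $S^3$-bundle $P\to B$ put
$$
\pi\colon E(P)=P\times_{S^3}\HH P^2\lra B \ .
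$$
This is the projectivization of $L\oplus L\oplus L$, where $L$ is the quaternionic line bundle associated to $P$. Let $\gamma$ be the tautological line bundle over $E(P)$, and set $v=-c_2(L)$ and $y=-c_2(\gamma)$. In terms of formal Chern roots we write $v=\xi^2$ and $y=\eta^2$. The fibers are oriented by $y^2$.

\begin{lem}\label{l:bundle}
We have $H^*(E(P))=H^*(B)[y]/(y-v)^3$. For a polynomial $g$ with coefficients in $H^*(B)$, integration over the fiber is given by $\pi_!\, g(y)=\frac12 g''(v)$. The tangent bundle $T\pi$ along the fibers is spin, and
\begin{equation}\label{e:pont}
p(T\pi)=\frac{(1+(\eta+\xi)^2)^3\,(1+(\eta-\xi)^2)^3}{1+4\eta^2} \ .
\end{equation}
\end{lem}
\begin{proof}
By Leray--Hirsch, $1,y,y^2$ is a basis over $H^*(B)$. The complement of $\gamma$ in $L^{\oplus 3}$ has complex rank $4$ and total Chern class $(1-v)^3/(1-y)$. The component of degree $12$ of this class is $(y-v)^3$, which therefore vanishes. The formula for $\pi_!$ follows by expanding $g$ in powers of $y-v$. Finally,
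$$
T\pi\oplus\Hom_{\HH}(\gamma,\gamma)\cong\Hom_{\HH}(\gamma,L)^{\oplus 3} \ .
$$
Both $\Hom$ bundles are associated to principal bundles with simply connected structure groups, so they are spin. The Chern roots of their complexifications are $\pm2\eta,0,0$ and $\pm\eta\pm\xi$ respectively.
\end{proof}

For each $n\geq 3$ we now define two families of manifolds of dimension $4n$.

For the first, let $A_n=\C P^{2n-5}\times\C P^1$, and let $t,u\in H^2(A_n;\Z)$ be the positive generators of the two factors. Given $c\in\Z$, extend the circle bundle with Euler class $c(t+u)$ to a principal $S^3$-bundle $P$, and put $X_n(c)=E(P)$. Then $v=c^2(t+u)^2$, and
$$
X_n(c)=(S^{4n-9}\times S^3\times\HH P^2)/T^2
$$
is a simply connected spin biquotient.

The second family uses a construction of Grove and Ziller~\cite[Section~3]{GZ}. For $c\equiv 1\pmod 4$, let $P_c$ be the cohomogeneity one manifold for $S^3\times S^3$ whose principal isotropy group is the diagonal copy $\Delta$ of the quaternion group $\{\pm1,\pm i,\pm j,\pm k\}$, and whose singular isotropy groups are
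$$
K_-=\{(e^{i\theta},e^{ic\theta})\}\cdot\Delta \ , \qquad K_+=\{(e^{j\theta},e^{j\theta})\}\cdot\Delta \ .
$$
The subgroup $1\times S^3$ acts freely. The quotient is the unit sphere $S^4$ in the space $\R^5$ of traceless symmetric $3\times 3$ matrices, on which the first factor $S^3$ acts by conjugation through $SO(3)$. By~\cite[Theorem~E]{GZ}, a cohomogeneity one manifold whose singular orbits have codimension two carries an invariant metric of nonnegative sectional curvature. This applies to $P_c$.

Using the first factor and the Hopf action on $S^{4n-9}$, we form
$$
P=S^{4n-9}\times_{S^3}P_c\lra B_n=S^{4n-9}\times_{S^3}S^4\lra\HH P^{n-3} \ .
$$
Then $P$ is a principal $S^3$-bundle over $B_n$, and $B_n$ does not depend on $c$. Put $Y_n(c)=E(P)$.

We need some weights for the circle $\{e^{i\theta}\}$ in the first factor. On $\R^5$ they are $0,\pm2,\pm4$. Thus the circle has two fixed points on $S^4$, one in each singular orbit, and the two tangent representations have weights $2,4$ and opposite orientations. By the definition of $K_\pm$, the circle acts on the fibers of $P_c$ over these points through homomorphisms to $S^3$ of weights $c$ and $1$, up to sign.

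\begin{lem}\label{l:Y}
The manifold $Y_n(c)$ is $3$-connected, and it admits both a metric of nonnegative sectional curvature and a circle action with finitely many fixed points.
\end{lem}
\begin{proof}
It is an iterated bundle built from the $3$-connected spaces $\HH P^{n-3}$, $S^4$ and $\HH P^2$. It is also the quotient of $S^{4n-9}\times P_c\times\HH P^2$ by a free isometric action of $S^3\times S^3$, so it is nonnegatively curved by O'Neill's formula.

The torus $T^{n-2}\subset Sp(n-2)$ acts on $S^{4n-9}$, and a circle $SO(2)\subset SO(3)$ acts on $\HH P^2$ by real matrices. Both commute with $S^3\times S^3$, so their product acts on $Y_n(c)$. Denote its basic characters by $t_1,\ldots,t_{n-2},s$. There are $n-2$ fixed points in $\HH P^{n-3}$, and over the $i$th of them there are two fixed points in $B_n$. Over each of these, the action on $\HH P^2$ is diagonal with weights $wt_i$, $wt_i+s$, $wt_i-s$, where $w\in\{c,1\}$. No two of these agree up to sign, so there are three fixed points in this fiber. A generic circle has the same fixed set as the torus.
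\end{proof}

To end this section, we show that the parameter has little influence on the homotopy type.

\begin{prop}\label{p:homotopy}
Fix $n\geq3$.
\begin{enumerate}
\item The manifolds $Y_n(c)$ fall into finitely many homotopy types.
\item There is a $d>0$ such that $X_n(c)$ is homotopy equivalent to $A_n\times\HH P^2$ whenever $d$ divides $c$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal A$ be the monoid of self-maps of $\HH P^2$ homotopic to the identity. Its classifying space $B\mathcal A$ is simply connected and has finitely generated homotopy groups. Our action gives a map $b\colon BS^3\to B\mathcal A$. Principal $S^3$-bundles $P$ over a fixed base whose classifying maps become homotopic after composition with $b$ have fiber homotopy equivalent bundles $E(P)$, compatibly with orientations. We claim that $b$ factors up to homotopy through a simply connected space $W$ with finite homotopy groups.

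By Sullivan~\cite[\S 11]{Su}, $\pi_*(\mathcal A)\otimes\Q$ is the homology, in positive degrees, of the derivations of the minimal model $\Lambda(y_4,z_{11})$, $dz=y^3$, of $\HH P^2$. The derivations of positive degree are spanned by $\partial_z$, $y\partial_z$, $y^2\partial_z$ and $\partial_y$, and the boundary of $\partial_y$ is $\pm 3y^2\partial_z$. So the homology has rank one in degrees $7$ and $11$ and vanishes otherwise. Hence $H^*(B\mathcal A)$ is a polynomial ring on generators of degrees $8$ and $12$.

The Serre spectral sequence of the universal $\HH P^2$-fibration collapses for degree reasons. As $H^4(B\mathcal A)=0$, the generator of $H^4(\HH P^2)$ extends to a class $\bar y$ on the total space satisfying
$$
\bar y^3+\kappa_8\bar y+\kappa_{12}=0 \ , \qquad \kappa_i\in H^i(B\mathcal A) \ .
$$
In an induced fibration, $\bar y$ pulls back to the unique extension of the generator whose cubic equation has no quadratic term. For the projectivization of the universal bundle over $BSp(3)$ one has $y^3+c_2y^2+c_4y+c_6=0$. After completing the cube, the linear and constant coefficients are still nonzero. Therefore $\kappa_8$ and $\kappa_{12}$ are nonzero, and they generate $H^*(B\mathcal A)$. For our action, Lemma~\ref{l:bundle} gives $\bar y=y-v$ and $b^*\kappa_8=b^*\kappa_{12}=0$.

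Choose integral lifts of nonzero multiples of $\kappa_8$ and $\kappa_{12}$. They define a rational equivalence $B\mathcal A\to K(\Z,8)\times K(\Z,12)$, whose homotopy fiber $W$ is simply connected and has finite homotopy groups. Since $H^*(BS^3;\Z)$ is torsion-free, $b$ lifts to $W$. This proves the claim.

By obstruction theory there are only finitely many homotopy classes of maps $B_n\to W$, which gives (1).

For (2), let $N=2n-4$, and consider the composite $\C P^N\subset BS^1\to BS^3\to W$. Suppose that a map $\C P^N\to W$ lifts to the $(j-1)$-connected cover of $W$. The obstruction to lifting it to the $j$-connected cover lies in $H^j(\C P^N;\pi_j(W))$, and it is killed by precomposing with a self-map of $\C P^N$ that multiplies $H^2$ by the order of $\pi_j(W)$. Doing this for all $j\leq 2N$, we find a $d>0$ such that the $\HH P^2$-bundle over $\C P^N$ belonging to $d$ times the generator of $H^2$ is fiber homotopy trivial. If $d$ divides $c$, then $X_n(c)\to A_n$ is induced from this bundle, because $\dim A_n=2N$.
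\end{proof}

\section{Computations of Pontryagin numbers}

We begin on the bases. For $B_n$ we denote by $t^2\in H^4(B_n)$ the class coming from the generator of $H^4(BS^3)\subset H^*(BS^1)=\Q[t]$, for the first factor $S^3$. The Pontryagin class of $\HH P^{n-3}$ is $(1+t^2)^{2n-4}/(1+4t^2)$, and that of the tangent bundle along the $S^4$-fibers is $(1+4t^2)(1+16t^2)$. Thus
\begin{equation}\label{e:base}
p(A_n)=(1+t^2)^{2n-4} \ , \qquad p(B_n)=(1+t^2)^{2n-4}(1+16t^2) \ .
\end{equation}

\begin{lem}\label{l:base}
Let $\rho=\sum_j\rho_jt^{2j}$ be a power series, and let $0\leq k\leq n-2$. For a suitable orientation of $B_n$, independent of $c$,
$$
\bigl\langle \rho\, v^k,[A_n]\bigr\rangle=2k\,c^{2k}\rho_{n-2-k} \ , \qquad
\bigl\langle \rho\, v^k,[B_n]\bigr\rangle=\tfrac18\,(c^{2k}-1)\,\rho_{n-2-k} \ .
$$
\end{lem}
\begin{proof}
On $A_n$ we have $v^k=c^{2k}(t^{2k}+2k\,t^{2k-1}u)$, and $t^{2n-5}u$ is the top class. For $B_n$ we integrate over the fiber $S^4$ by localization~\cite{AB}. By the weights found in Section~\ref{s:families}, the equivariant class $v$ restricts to $c^2t^2$ and $t^2$ at the two fixed points, where the Euler classes are $8t^2$ and $-8t^2$. So $v^k$ integrates to $\frac18(c^{2k}-1)t^{2k-2}$. It remains to multiply by $\rho$ and to take the coefficient of the top class $t^{2n-6}$ of $\HH P^{n-3}$.
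\end{proof}

From now on we treat both families at once. We write $Z_n(c)$ for either $X_n(c)$ or $Y_n(c)$, and $B$ for its base, and we set
$$
g_k(c)=c^{2k} \ \ \textrm{for } X_n(c) \ , \qquad g_k(c)=c^{2k}-1 \ \ \textrm{for } Y_n(c) \ .
$$
In either case the polynomials $1,g_1,g_2,\ldots$ are linearly independent.

\begin{prop}\label{p:poly}
As a function of $c$, each Pontryagin number of $Z_n(c)$ is a linear combination of $g_1,\ldots,g_{n-2}$. In particular it is either identically zero or a nonconstant polynomial.
\end{prop}
\begin{proof}
We have $p(Z_n(c))=p(B)\,p(T\pi)$. By Lemma~\ref{l:bundle}, the fiber integral of a polynomial in the Pontryagin classes of $T\pi$ is a universal polynomial in $v$. Now apply~\eqref{e:base} and Lemma~\ref{l:base}, in which the terms with $k=0$ vanish.
\end{proof}

Recall from~\cite{HBJ,O} that the elliptic genus $\varphi$ takes values in $\Q[\delta,\epsilon]$. Its characteristic power series is $x/h(x)$, where $h(x)=x+\ldots$ is the odd solution of
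$$
(h')^2=1-2\delta h^2+\epsilon h^4 \ .
$$
We have $\varphi(K3)=-16\delta$ and $\varphi(\HH P^2)=\epsilon$. Setting $(\delta,\epsilon)=(-\frac18,0)$ gives the $\hat A$-genus. We will use the \emph{rigidity theorem} of Taubes and Bott--Taubes~\cite{Ta,BT}: if a compact connected Lie group $G$ acts smoothly on a spin manifold $F$, then the integral of the elliptic class of the vertical tangent bundle over the fibers of $EG\times_GF\to BG$ is the constant $\varphi(F)$.

For our bundles this gives $\varphi(Z_n(c))=\epsilon\,\varphi(B)$. All Pontryagin numbers of $B$ vanish by Lemma~\ref{l:base}. Together with the specialization to the $\hat A$-class, we obtain
\begin{equation}\label{e:vanish}
\varphi(Z_n(c))=0 \ , \qquad \pi_!\,\hat A(T\pi)=0 \ .
\end{equation}

The following numbers will show that our families are large enough, cf.~\cite{HH}.

\begin{defn}
For a real vector bundle $V$ with $p(V)=\prod_i(1+x_i^2)$ let $s_j(V)=\sum_ix_i^{2j}$. For a manifold $M$ and $j\geq1$ put
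$$
r_j(M)=\bigl\langle \hat A(TM)\,s_j(TM),[M]\bigr\rangle \ .
$$
\end{defn}

Since $s_j$ is additive and $\hat A$ is multiplicative,
\begin{equation}\label{e:Leibniz}
r_j(M\times N)=r_j(M)\,\hat A(N)+\hat A(M)\,r_j(N) \ .
\end{equation}

\begin{prop}\label{p:rank}
As $c$ runs through any infinite set of admissible values, the vectors $\bigl(r_3(Z_n(c)),\ldots,r_n(Z_n(c))\bigr)$ span $\Q^{n-2}$.
\end{prop}
\begin{proof}
By~\eqref{e:pont} we have $s_j(T\pi)=3(\eta+\xi)^{2j}+3(\eta-\xi)^{2j}-(4y)^j$. To integrate over the fiber we apply
$$
\frac12\,\partial_y^2=\frac{1}{8\eta^2}\Bigl(\partial_\eta^2-\frac1\eta\,\partial_\eta\Bigr)
$$
and set $\eta=\xi$. For $j\geq3$ the second summand contributes nothing, and we find
$$
\pi_!\,s_j(T\pi)=\bigl(3j(2j-3)-8j(j-1)\bigr)4^{j-2}v^{j-2}=-j(2j+1)\,4^{j-2}v^{j-2} \ .
$$
Hence $\pi_!\bigl(\hat A(T\pi)s_j(T\pi)\bigr)=\sum_{k\geq j-2}\lambda_{jk}v^k$, with universal coefficients $\lambda_{jk}$ and $\lambda_{j,j-2}\neq0$. The summand of $r_j(Z_n(c))$ containing $s_j(TB)$ vanishes by~\eqref{e:vanish}. Therefore
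$$
r_j(Z_n(c))=\sum_{k=j-2}^{n-2}\lambda_{jk}\,\bigl\langle\hat A(TB)\,v^k,[B]\bigr\rangle \qquad (3\leq j\leq n) \ .
$$
This triangular system is invertible. So it suffices to show that the functions $\langle\hat A(TB)v^k,[B]\rangle$ of $c$, for $1\leq k\leq n-2$, are linearly independent on every infinite set.

Put $a(t)=(t/2)/\sinh(t/2)$. By~\eqref{e:base}, $\hat A(TB)$ is $a(t)^{2n-4}$ or $a(t)^{2n-4}a(4t)$. All even Taylor coefficients of $x/\sin x$ are positive, so in both series the coefficient of each $t^{2j}$ is nonzero, of sign $(-1)^j$. By Lemma~\ref{l:base}, the $k$th function is then a nonzero multiple of $g_k$.
\end{proof}

\section{Calculations in spin bordism}

Let $\Omega_*$ be the rational spin bordism ring, which coincides with the rational oriented bordism ring. It is a polynomial algebra on generators $\alpha_i\in\Omega_{4i}$, and one may take $\alpha_1=K3$ and $\alpha_2=\HH P^2$; see~\cite{HBJ}. Let $I=\ker\varphi$. A Pontryagin number in dimension $4m$ is a linear map $\Omega_{4m}\to\R$, and it factors through $\varphi$ if and only if it vanishes on $I_{4m}$.

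Since $\varphi$ maps $\Q[\alpha_1,\alpha_2]$ isomorphically onto $\Q[\delta,\epsilon]$, we can correct each $\alpha_i$ with $i\geq3$ by a polynomial in $\alpha_1,\alpha_2$ so that it lies in $I$. Then $I$ is the ideal generated by $\alpha_3,\alpha_4,\ldots$

\begin{prop}\label{p:span}
Choose one of the two families, and for each $n\geq3$ an infinite set $C_n$ of admissible parameters. Then $I$ is spanned as a vector space by the products
\begin{equation}\label{e:products}
Z_{n_1}(c_1)\times\cdots\times Z_{n_\ell}(c_\ell)\times(\HH P^2)^s \qquad\textrm{with } \ell\geq1,\ s\geq 0,\ c_i\in C_{n_i} \ .
\end{equation}
\end{prop}
\begin{proof}
Let $V$ be the span of these products. It is contained in $I$ by~\eqref{e:vanish}, and it is closed under products and under multiplication by $\alpha_2$.

Put $J=I^2+\alpha_2I$. For $n\geq3$, the quotient $I_{4n}/J_{4n}$ has the basis $\alpha_1^{n-i}\alpha_i$ with $3\leq i\leq n$, so its dimension is $n-2$. The $\hat A$-genus vanishes on $I$ and on $\alpha_2$. By~\eqref{e:Leibniz} each $r_j$ therefore vanishes on $J$, and we get a linear map
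$$
(r_3,\ldots,r_n)\colon I_{4n}/J_{4n}\lra\Q^{n-2} \ .
$$
By Proposition~\ref{p:rank}, the images of the $Z_n(c)$ with $c\in C_n$ span the target. Comparing dimensions, the map is an isomorphism and these manifolds span its source. Thus $I_{4n}=V_{4n}+J_{4n}$.

We conclude by induction on $n$, starting from $I_{4n}=0$ for $n\leq2$. If $V=I$ in degrees below $4n$, then $J_{4n}\subset V_{4n}$ by the closure properties of $V$, and so $I_{4n}=V_{4n}$.
\end{proof}

We are now ready for the two unboundedness results.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:biq}]
For Theorem~\ref{t:main} take $Z_n=Y_n$. By Proposition~\ref{p:homotopy} we can choose infinite sets $C_n$ such that all $Y_n(c)$ with $c\in C_n$ are homotopy equivalent. For Theorem~\ref{t:biq} take $Z_n=X_n$, and let $C_n$ consist of the multiples of the number $d$ from the same proposition.

As $f$ does not vanish on $I$, Proposition~\ref{p:span} provides a product~\eqref{e:products} on which $f$ is nonzero. Keep all factors but the first fixed, and let $c_1$ vary. The value of $f$ on the product is a fixed Pontryagin number of $Z_{n_1}(c_1)$, and it is not identically zero. By Proposition~\ref{p:poly} it is a nonconstant polynomial in $c_1$, and hence unbounded on $C_{n_1}$.

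All these products are homotopy equivalent. In the first case they are $3$-connected and nonnegatively curved by Lemma~\ref{l:Y}, and they have circle actions with finitely many fixed points, since each factor has one. In the second case they are biquotients homotopy equivalent to $A_{n_1}\times\cdots\times A_{n_\ell}\times(\HH P^2)^{\ell+s}$.
\end{proof}

\begin{rem}\label{r:optimal}
The connectivity in Theorem~\ref{t:main} is optimal in every dimension $4m\geq12$. The number $p_1^m$ vanishes on all $4$-connected manifolds, yet it does not factor through $\varphi$. Indeed, Lemma~\ref{l:bundle} gives $p_1(T\pi)=2y+6v$ and $\pi_!\,p_1(T\pi)^3=96v$. So $p_1^3(Y_3(5))\neq0$, and $p_1^m$ is nonzero on $Y_3(5)\times(K3)^{m-3}\in I$. In dimensions $4$ and $8$ the theorem is vacuous.
\end{rem}

\begin{rem}
We have not used the results of~\cite{HK}. We mention this because the induction proving Proposition~12 in the arXiv version of that paper appears to need a further argument. Eliminating one $K3$ factor from a term $K3\times K3\times X$ produces terms $K3\times X'$ of the top dimension, to which the inductive hypothesis does not apply. Proposition~\ref{p:span} makes such an elimination unnecessary.
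\end{rem}

\section{Bounds for the elliptic genus}\label{s:bounds}

In this section we specialize $\delta$ and $\epsilon$ to complex numbers with $\epsilon(\delta^2-\epsilon)\neq0$, and we write $\phi$ for the resulting complex-valued genus. In a given dimension, the coefficients of $\varphi$ are linear combinations of finitely many such specializations. They also have bounded denominators. So if each $\phi$ is bounded on some class of $4m$-manifolds, then $\varphi$ takes only finitely many values on that class.

The function $h$ is now a rescaled Jacobi sine. Thus $\psi=1/h$ is an elliptic function with some period lattice $\Lambda=\Z\omega_1+\Z\omega_2$, and its poles are simple and lie in $\frac12\Lambda$.

Let a torus $T=\mathfrak t/\Z^r$ act on a spin manifold $M$. The normal bundle of a fixed component $F$ splits into complex bundles $\nu_w$, indexed by nonzero integral linear forms $w$ on $\mathfrak t$. Let $y_{w,i}$ be the Chern roots of $\nu_w$, orient $F$ compatibly with $M$ and the $\nu_w$, and let $\phi(TF)$ be the elliptic class of $F$. The rigidity theorem and localization~\cite{AB} give
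\begin{equation}\label{e:loc}
\phi(M)=\sum_F\Bigl\langle \phi(TF)\prod_{w,i}\psi\bigl(w(z)+y_{w,i}\bigr),[F]\Bigr\rangle \ .
\end{equation}
The right hand side is interpreted by Taylor expansion in the $y_{w,i}$. The identity holds near $z=0$, and hence as an identity of meromorphic functions of $z\in\mathfrak t\otimes\C$.

\begin{prop}\label{p:isolated}
If a spin manifold $M$ of dimension $4m$ admits a circle action with finitely many fixed points, then $|\phi(M)|\leq C\,\chi(M)^{m+1}$, where $C$ depends only on $m$ and $\phi$.
\end{prop}
\begin{proof}
The number of fixed points is $\chi=\chi(M)$, and by~\eqref{e:loc} we may assume $\chi>0$. The formula reads
$$
\phi(M)=\sum_{p=1}^{\chi}\pm\prod_{j=1}^{2m}\psi(w_{p,j}z)
$$
with nonzero integers $w_{p,j}$. Give $\C/\Lambda$ its Haar probability measure. As the poles of $\psi$ are simple, there is a constant $C_0$ such that $\{|\psi|>R\}$ has measure at most $C_0/R^2$ for all $R>0$. Multiplication by a nonzero integer preserves the measure. Taking $R^2=4mC_0\chi$, the set where $|\psi(w_{p,j}z)|>R$ for some $p$ and $j$ has measure at most $\frac12$. Evaluating at a point outside this set gives $|\phi(M)|\leq\chi R^{2m}=(4mC_0)^m\chi^{m+1}$.
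\end{proof}

A biquotient may have fixed components of positive dimension, whose normal bundles have large Chern classes. The next proof shows that their effect disappears on average.

\begin{prop}\label{p:quotients}
Let a compact Lie group $\Gamma$ act smoothly on a manifold $N$. Then $\phi$ takes only finitely many values on the spin manifolds of the form $N/H$, where $H\subset\Gamma$ is a closed connected subgroup acting freely.
\end{prop}
\begin{proof}
We first treat the case in which $\Gamma=T$ is a torus. Then $H$ is a subtorus, and we may assume $H\neq T$. We apply~\eqref{e:loc} to the action of $T/H$ on $M=N/H$.

The image in $M$ of a point of $N$ with isotropy group $U\subset T$ is fixed if and only if $UH=T$. Since $U\cap H=1$, this means that $T=U\times H$, and in particular that $U$ is a torus. Conversely, if $T=U\times H$, then every point of $N^U$ has isotropy group exactly $U$. So the fixed set of $M$ is the disjoint union of the manifolds $N^U/T$, taken over those isotropy groups $U$ which are complementary to $H$. Only finitely many isotropy groups occur in $N$, so the fixed components belong to a finite list independent of $H$.

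For each $U$ that occurs, fix once and for all a subtorus $H_0$ with $T=U\times H_0$. Let $F$ be a component of $N^U/T$, and let $\tilde F\subset N^U$ be its preimage, a principal $H_0$-bundle over $F$. Split the normal bundle of $\tilde F$ in $N$ into $T$-equivariant complex bundles $\tilde\nu_w$ according to the weights $w$ of $U$. Let $y_{w,i}$ be the Chern roots of $\tilde\nu_w/H_0$, and define
$$
\Theta_F(z)=\phi(TF)\prod_{w,i}\psi\bigl(w(z)+y_{w,i}\bigr) \ , \qquad z\in\mathfrak u\otimes\C \ .
$$
This is a meromorphic function with values in $H^*(F;\C)$, and it does not depend on $H$.

If $H$ is complementary to $U$, then it is the graph of a homomorphism $\beta\colon H_0\to U$. The normal bundle of $F$ in $M$ is the sum of the bundles $\tilde\nu_w/H$. Here $\tilde\nu_w/H$ is the tensor product of $\tilde\nu_w/H_0$ with the line bundle associated to $\tilde F$ by the character $w\circ\beta$. The first Chern class of this line bundle is linear in $w$, so it equals $w(x_F)$ for a class $x_F\in H^2(F;\mathfrak u)$ independent of $w$. Write $z\mapsto z_U$ for the map of Lie algebras induced by the isomorphism $T/H\cong U$. Then~\eqref{e:loc} becomes
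\begin{equation}\label{e:twisted}
\phi(M)=\sum_F\pm\bigl\langle\Theta_F(z_U+x_F),[F]\bigr\rangle \ .
\end{equation}
The class $x_F$ depends on $H$ and may be large. However, by Taylor expansion, $\Theta_F(z+x_F)-\Theta_F(z)$ is a finite sum of derivatives of $\Theta_F$ of positive order, multiplied by constant cohomology classes.

Call $\zeta\in\mathfrak u$ regular for $F$ if $0<|w(\zeta)|<\frac12$ for all weights $w$ at $F$. For such $\zeta$, the function $\theta\mapsto\Theta_F(\omega_1\theta+\omega_2\zeta)$ on $\mathfrak u$ is smooth and periodic, and so it descends to $U$. Put
$$
\Av_\zeta\Theta_F=\int_U\Theta_F(\omega_1\theta+\omega_2\zeta)\,d\theta \ ,
$$
using the Haar probability measure. Since $\Theta_F$ is holomorphic near the domain of integration, its derivatives are constant multiples of derivatives with respect to $\theta$, and so they have average zero. This has two consequences. First, $\Theta_F(\,\cdot+x_F)$ has the same average as $\Theta_F$. Second, $\Av_\zeta\Theta_F$ is locally constant in $\zeta$. The regular set is a finite union of convex sets, one for each choice of signs of the $w(\zeta)$, so $\Av_\zeta\Theta_F$ takes only finitely many values.

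Now choose a small generic $\zeta$ in the Lie algebra of $T/H$, so that $\zeta_U$ is regular for every fixed component. Substitute $z=\omega_1\theta+\omega_2\zeta$ in~\eqref{e:twisted} and average over $\theta\in T/H$. The isomorphisms $T/H\cong U$ preserve Haar measure, and so
$$
\phi(M)=\sum_F\pm\bigl\langle\Av_{\zeta_U}\Theta_F,[F]\bigr\rangle \ .
$$
There are only finitely many possibilities for the right hand side. This settles the case of a torus.

In general, write $H=H'H''$, where $H'$ is the commutator subgroup and $H''$ is the identity component of the center. A compact Lie group has only finitely many conjugacy classes of connected semisimple subgroups, and conjugate subgroups give diffeomorphic quotients. So we may fix $H'$. After a further conjugation, $H''$ lies in a fixed maximal torus $T$ of the centralizer of $H'$. The torus $T/(T\cap H')$ acts on $N/H'$, and its subtorus $H''/(H''\cap H')$ acts freely with quotient $N/H$. This reduces the claim to the case already treated.
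\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse} and Corollary~\ref{c:char}]
For class (b), Gromov's theorem~\cite{G} bounds the Euler characteristic, and Proposition~\ref{p:isolated} applies.

For class (a) we use a result of Totaro~\cite[Lemma~3.3 and Section~4]{To}. Every simply connected biquotient $M$ is the quotient of a simply connected compact Lie group $G$ by a freely acting closed connected subgroup of $(G\times G)/Z(G)$, with $G$ determined up to finitely many possibilities by the rational homotopy groups of $M$. Biquotients are rationally elliptic, so by Friedlander and Halperin~\cite{FH} there are only finitely many possibilities for these homotopy groups in a given dimension. It remains to apply Proposition~\ref{p:quotients} to each of the finitely many groups $N=G$, with $\Gamma=(G\times G)/Z(G)$. This proves Theorem~\ref{t:converse}.

In the corollary, (1) implies (2) and (3) by Theorem~\ref{t:converse}, and (3) clearly implies (4). Condition (2) implies (1) by Theorem~\ref{t:biq}. Finally, (4) implies (1) because the manifolds used to prove Theorem~\ref{t:main} belong to class (b).
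\end{proof}

\end{document}
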